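\documentclass[a4paper, 10pt, oneside]{amsart}
\usepackage{amssymb, microtype}
\usepackage[textwidth=16cm, textheight=23.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On the Davenport constant in rank five]{On the Davenport constant in rank five: a short proof of a theorem of Geroldinger, Liebmann, and Philipp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G = C_2^i \oplus C_{2n}^{5-i}$, where $1 \le i \le 4$ and $n \ge 3$ is odd. A theorem of Geroldinger, Liebmann, and Philipp states that $G$ has a zero-sum free sequence whose length exceeds the standard bound $\mathsf d^*(G)$. We give a short, self-contained proof, based on three disjoint edges of the cube. One construction covers all four values of $i$, and it applies equally to $C_2 \oplus C_{2n_1} \oplus \ldots \oplus C_{2n_4}$ for all odd $n_1 \mid \ldots \mid n_4$ with $n_4 \ge 3$.
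\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G = C_{m_1} \oplus \ldots \oplus C_{m_r}$ be a finite abelian group with invariant factors $1 < m_1 \mid \ldots \mid m_r$. Write $\mathsf d(G)$ for the largest length of a zero-sum free sequence over $G$, so that $\mathsf d(G)+1$ is the Davenport constant. Taking $m_j-1$ copies of a generator of each summand shows that
\[
\mathsf d(G) \ge \mathsf d^*(G) := \sum_{j=1}^r (m_j-1) \,. \tag{$*$}
\]
This bound is attained by $p$-groups and by groups of rank at most two (\cite{Ol69}; see also \cite[Chapter 5]{Ge-HK06}). The first group for which it is strict, $C_2^4 \oplus C_6$, was found by Baayen (see \cite[Theorem 8.1]{EB69}), and further families appear in \cite{Ge-Sc92, Ma92, Li20}. Recently Wang \cite{Wa26} showed that $\mathsf d(G) - \mathsf d^*(G)$ is unbounded in every fixed rank $r \ge 5$. Gao, Geroldinger, Wang, and Zeng \cite{GGWZ26} showed that $(*)$ is strict for $C_n^r$ if $n>1$ is not a prime power and $r$ is large in terms of $n$.

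Our subject is the following result of Geroldinger, Liebmann, and Philipp \cite[Theorem 3.1]{GLP12}:
\[
\mathsf d \bigl(C_2^i \oplus C_{2n}^{5-i}\bigr) > \mathsf d^* \bigl(C_2^i \oplus C_{2n}^{5-i}\bigr) \qquad \text{for all $i \in [1,4]$ and all odd $n \ge 3$} \,.
\]
Their proof quotes \cite[Theorem 4]{Ge-Sc92} for $i \in \{3,4\}$ and \cite[Theorem 3.3]{Ga-Ge99} for $i=2$. For $i=1$, it starts from a table of coefficients, found with the help of a large computer search, and eliminates the solutions of five congruences in more than twenty subcases. The recent results mentioned above concern other families, and we know of no other proof for $i=1$.

In this note, we prove the whole statement, for a larger class of groups, by a single argument (Theorem~\ref{3.1}). It uses nothing beyond the Chinese Remainder Theorem, and it comes down to looking at the subsets of the cube with two, four, or six vertices. Two ingredients are taken from earlier work. The shape of the sequence (four basis elements of high multiplicity, and seven further terms whose coefficients are halves modulo $n$) is that of \cite{GLP12}. Indexing seven terms by the nonzero vectors of $\F_2^3$ is the mechanism behind Baayen's example; see \cite[Lemma 3.2]{Wa26} and the proof of \cite[Proposition 2.5]{GWY26} for recent uses. What we add is a cyclically symmetric rule for the coefficients, together with the geometric verification that it permits. The two sequences are compared in Section~\ref{4}.

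\section{Preliminaries} \label{2}

We use the language of \cite{Ge-HK06}. For integers $a, b$, let $[a,b]$ be the set of integers $x$ with $a \le x \le b$. Groups are additive, $C_n$ is cyclic of order $n$, and the rank $\mathsf r(G)$ of a finite abelian group $G$ is the number of its invariant factors. A \emph{basis} of $G$ is a tuple of nonzero elements such that $G$ is the direct sum of the cyclic groups they generate.

A \emph{sequence} $S$ over $G$ is a finite multiset of elements of $G$. It is written as a product, in which $g^l$ stands for $l$ copies of $g$. Its \emph{length} $|S|$ is the number of its terms, and it is \emph{zero-sum free} if no nonempty subsequence has sum zero.

We view $V = \F_2^3$ as the vertex set of the cube, write its elements as words $v = v_1v_2v_3$, and set $V^\bullet = V \setminus \{000\}$. The \emph{weight} of $v$ is the number of its nonzero coordinates, and
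\[
v_4 := v_1+v_2+v_3 \in \F_2
\]
is the parity of the weight. For $j \in [1,3]$, let $\varepsilon_j$ be the $j$th unit vector. We fix the three edges
\[
P_1 = \{010, 110\} \,, \qquad P_2 = \{001, 011\} \,, \qquad P_3 = \{100, 101\} \,.
\]
They partition $V^\bullet \setminus \{111\}$, the edge $P_j$ has the form $\{v, v+\varepsilon_j\}$, and the shift $v_1v_2v_3 \mapsto v_3v_1v_2$ permutes both $(P_1,P_2,P_3)$ and $(\varepsilon_1, \varepsilon_2, \varepsilon_3)$ cyclically. Finally, we set $P_4 = \emptyset$.

\section{The Main Theorem and its Corollary} \label{3}

\begin{theorem} \label{3.1}
Let $G = C_2 \oplus C_{2n_1} \oplus C_{2n_2} \oplus C_{2n_3} \oplus C_{2n_4}$, where $n_1 \mid n_2 \mid n_3 \mid n_4$ are odd positive integers and $n_4 \ge 3$. Then $\mathsf d(G) > \mathsf d^*(G)$. In particular, this holds for $G = C_2^i \oplus C_{2n}^{5-i}$ with $i \in [1,4]$ and $n \ge 3$ odd.
\end{theorem}

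The last assertion is the case where $n_j = 1$ for $j < i$ and $n_j = n$ for $j \ge i$. The value $n_j=1$ needs no separate treatment below.

\begin{proof}[Proof of Theorem \ref{3.1}]
Choose a basis $(e_0, \ldots, e_4)$ of $G$ with $\ord(e_0)=2$ and $\ord(e_j) = 2n_j$ for $j \in [1,4]$. Since $n_j$ is odd, for every $v \in V^\bullet$ and $j \in [1,4]$ there is an integer $c_j(v)$ with
\begin{equation} \label{eq1}
c_j(v) \equiv v_j \pmod 2 \qquad \text{and} \qquad
2c_j(v) \equiv \begin{cases} -1 \pmod{n_j} & \text{if } v \in P_j \,, \\ \phantom{-}1 \pmod{n_j} & \text{if } v \notin P_j \,. \end{cases}
\end{equation}
We set
\[
g_v = e_0 + \sum_{j=1}^4 c_j(v) e_j \qquad \text{and} \qquad
S = e_1^{2n_1-2} \, e_2^{2n_2-2} \, e_3^{2n_3-2} \, e_4^{2n_4-3} \prod_{v \in V^\bullet} g_v \,.
\]
Then $|S| = 2(n_1+n_2+n_3+n_4)-2 = \mathsf d^*(G)+1$, and we claim that $S$ is zero-sum free.

Assume that $e_1^{l_1} e_2^{l_2} e_3^{l_3} e_4^{l_4} \prod_{v \in I} g_v$, with $I \subset V^\bullet$, is a nonempty subsequence of $S$ with sum zero. The set $I$ is nonempty because $l_j < \ord(e_j)$ for all $j$, and the coefficient of $e_0$ shows that $|I|$ is even. Put
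\[
|I| = 2m \quad \text{with} \quad m \in [1,3] \,, \qquad \text{and} \qquad u = \sum_{v \in I} v \in V \,.
\]
For $j \in [1,4]$, the integer $s_j = \sum_{v \in I} c_j(v)$ satisfies $2n_j \mid l_j + s_j$, and summing \eqref{eq1} over $I$ gives
\begin{equation} \label{eq2}
s_j \equiv u_j \pmod 2 \qquad \text{and} \qquad s_j \equiv m - |I \cap P_j| \pmod{n_j} \,.
\end{equation}
This has two consequences.
\begin{itemize}
\item[(A)] \emph{If $m \le 2$, then the weight of $u$ and the number $m$ have opposite parity.}

\noindent Otherwise \eqref{eq2} gives $s_4 \equiv m \pmod{2n_4}$, although $0 < l_4+m < 2n_4$.

\smallskip
\item[(B)] \emph{If $j \in [1,3]$ and $u_j = 1$, then $|I \cap P_j| \ne m-1$.}

\noindent Otherwise \eqref{eq2} gives $s_j \equiv 1 \pmod{2n_j}$, although $0 < l_j+1 < 2n_j$.
\end{itemize}
From here on we use only (A) and (B), which are invariant under cyclic shifts of the coordinates of $V$. For each value of $m$ we contradict (B).

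\medskip
\noindent CASE 1: \,$m=1$.

The vector $u$ is nonzero, and its weight is even by (A). After a cyclic shift we have $u = 110$. Then both points of $I$ have the same third coordinate. This coordinate is $0$ on $P_1$ and $1$ on $P_2$, so $I$ is disjoint from $P_1$ or from $P_2$, contrary to (B).

\medskip
\noindent CASE 2: \,$m=2$.

By (A), the weight of $u$ is odd, so the four pairs $\{v, v+u\}$ partition $V$. If $I$ contained one of them, its other two points would have sum zero, which is impossible for distinct points. Hence $I$ meets each pair exactly once. If $u = \varepsilon_j$, then $P_j$ is one of the pairs, contrary to (B). If $u = 111$, then the pair $\{000, 111\}$ shows that $111 \in I$. The other three points of $I$ lie in $P_1 \cup P_2 \cup P_3$, so one of these edges contains exactly one of them, contrary to (B).

\medskip
\noindent CASE 3: \,$m=3$.

The elements of $V^\bullet$ add up to zero, so $u \ne 000$ and $I = V^\bullet \setminus \{u\}$. Thus (B) says that $u \in P_j$ for every $j \in [1,3]$ with $u_j=1$. As the edges are disjoint, there is only one such $j$. This gives $\varepsilon_j = u \in P_j$, which is false.
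\end{proof}

The passage to higher rank is standard (compare \cite[Proposition 5.1.11]{Ge-HK06}).

\begin{corollary} \label{3.2}
Let $G = C_2^r \oplus H$, where $r \ge 5$ and $H$ is a nontrivial abelian group of odd order with $\mathsf r(H) < r$. Then $\mathsf d(G) > \mathsf d^*(G)$. In particular, this holds for $G = C_2 \oplus C_{2n}^{r-1}$ with $n \ge 3$ odd.
\end{corollary}

\begin{proof}
The invariant factors of $G$ are $2k_1 \mid \ldots \mid 2k_r$, where all $k_j$ are odd, $k_1=1$, and $k_r \ge 3$. Write $G = G_1 \oplus G_2$, where $G_1$ consists of the first and the last four cyclic summands. The product of a zero-sum free sequence over $G_1$ and one over $G_2$ is zero-sum free. By Theorem \ref{3.1} and $(*)$,
\[
\mathsf d(G) \ge \mathsf d(G_1) + \mathsf d(G_2) > \mathsf d^*(G_1) + \mathsf d^*(G_2) = \mathsf d^*(G) \,. \qedhere
\]
\end{proof}

\begin{remark} \label{3.3}
The condition $r \ge 5$ cannot be relaxed, since $(*)$ is an equality for $C_2^3 \oplus C_{2n}$ with $n$ odd (see \cite[Lemma 2.1]{GWY26}). Nor can the condition $\mathsf r(H) < r$ be dropped, since for fixed $r$ and all large $n$ it is an equality for $C_{2n}^r$ (\cite[Theorem 1.2]{GGWZ26}).

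If $n_1 = \ldots = n_4 = n$, then $S$ has $8n-2$ terms, all of order $2n$. It can therefore replace the sequence $S^*$ in the part of \cite[Corollary 3.2]{GLP12} that holds for general $n$ and $r$.
\end{remark}

\section{Description of the Geometric Approach} \label{4}

This section explains the construction and is not needed for the proofs.

Suppose first that $n_1=n_2=n_3=1$. Then a zero-sum subsequence must have $u=000$. A nonempty subset of $V^\bullet$ of even size and with sum zero has exactly four elements, so $s_4 \equiv 2 \pmod{2n_4}$, and $2n_4-3$ copies of $e_4$ cannot cancel this. For $n_4=3$ this is the argument for Baayen's group. Now enlarge the $j$th summand from $C_2$ to $C_{2n_j}$. This raises $\mathsf d^*$ by $2n_j-2$, and we keep pace by adding $2n_j-2$ copies of $e_j$. These copies cancel every multiple of $e_j$ except $e_j$ itself, so sets $I$ with $u \ne 000$ come into play. Changing the sign on the single edge $P_j$, for each $j \in [1,3]$, ensures that every such set not excluded by (A) produces the coefficient $1$ at one of $e_1, e_2, e_3$.

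The sequence of \cite{GLP12} can be placed on the cube as well. Let all $n_j$ be equal to $n$, take the elements called $g_1, g_3, g_4, g_2$ there as $e_1, e_2, e_3, e_4$, and complete them to a basis by a suitable element $e_0$ of order two. With the labels in Table~\ref{tab}, the terms $g_5, \ldots, g_{11}$ of \cite{GLP12} take the form $e_0 + \sum_j c_j(v)e_j$ with $c_j(v) \equiv v_j \pmod 2$ for all $j$, and they satisfy \eqref{eq1} for $j \in \{2,4\}$. The two sequences thus differ only in the residues of $c_1$ and $c_3$ modulo $n$. Our choice of these residues makes the three directions of the cube behave alike, and this is what allows one condition, namely (B), to handle all of them.

\begin{table}[ht]
\centering
\begin{tabular}{|l|rrrrrrr|}
\hline
vertex $v$ & $010$ & $001$ & $011$ & $110$ & $101$ & $100$ & $111$ \\
term in \cite{GLP12} & $g_5$ & $g_6$ & $g_7$ & $g_8$ & $g_9$ & $g_{10}$ & $g_{11}$ \\
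\hline
$2c_1(v)$ in \cite{GLP12} & $-1$ & $-1$ & $3$ & $-1$ & $-1$ & $1$ & $3$ \\
$2c_1(v)$ here & $-1$ & $1$ & $1$ & $-1$ & $1$ & $1$ & $1$ \\
\hline
$2c_3(v)$ in \cite{GLP12} & $1$ & $1$ & $1$ & $-1$ & $1$ & $1$ & $-1$ \\
$2c_3(v)$ here & $1$ & $1$ & $1$ & $1$ & $-1$ & $-1$ & $1$ \\
\hline
\end{tabular}
\medskip
\caption{The residues modulo $n$ in which the two sequences differ.}
\label{tab}
\end{table}

\end{document}
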